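\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=cyan]{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hahn}[1]{#1(\!(t^{\QQ})\!)}
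\newcommand{\laur}[1]{#1(\!(t)\!)}

\title[Anisotropic forms and the Nullstellensatz]{Anisotropic forms and the Nullstellensatz over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over $\RR$, a polynomial $g$ vanishes on the zeros of an ideal $I$ exactly when $I$ contains a sum of squares having a power of $g$ among its terms. Tognoli asked whether this holds over every field once sums of squares are replaced by anisotropic forms, and Laksov gave counterexamples. We determine where it does hold: a perfect field satisfies this Nullstellensatz if and only if it is large. The same is true for imperfect fields with finitely many Artin--Schreier extensions, and for all fields in two, three or four variables. Over an infinite field that is not large, the statement cannot be repaired by allowing arbitrary witness polynomials with only the trivial zero. Over perfect large fields we bound the size of the certificates independently of the field, and we write down all elements of the rational holomorphy ring explicitly.
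\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a field, $X=(X_1,\dots,X_n)$ with $n\geq1$, and $I\subseteq K[X]$ an ideal. Denote by $Z_K(I)\subseteq K^n$ its set of zeros and by $J(Z_K(I))$ the ideal of polynomials vanishing on that set. A Nullstellensatz says which algebraic identities are needed to certify that a polynomial $g$ belongs to $J(Z_K(I))$. For algebraically closed fields the certificate is $g^N\in I$. For real closed fields it is
\[
  g^{2N}+h_1^2+\dots+h_m^2\in I .
\]
The second identity is a certificate because a sum of squares is \emph{anisotropic}, that is, its only zero is the origin. This suggests defining, over any field, the \emph{anisotropic radical}
\begin{equation}\label{eq:T}
  T(I):=\bigl\{g\in K[X]:\ \phi(g^N,h_1,\dots,h_m)\in I\ \text{ for some }\phi,\ N,\ h_1,\dots,h_m\bigr\},
\end{equation}
where $\phi\in K[Y_0,\dots,Y_m]$ is an anisotropic form, $m\geq0$, $N\geq1$ and $h_i\in K[X]$. Clearly $T(I)\subseteq J(Z_K(I))$. Tognoli asked whether anisotropic forms always suffice, and Laksov \cite{laksov} showed that they do not over $\FF_2$ or over $\QQ$. This leaves the question we address here.

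\begin{quote}
\emph{Over which fields does $J(Z_K(I))=T(I)$ hold for every ideal $I$?}
\end{quote}

A recent theorem of Cubides Kovacsics and Uribe Rinc\'on \cite{cu} points to the answer. Recall that $K$ is \emph{large} if a smooth $K$-curve with one rational point always has infinitely many \cite{pop96}. Let $A_n(K)$ be the \emph{rational holomorphy ring}, the intersection of the valuation rings of $K(X)$ that contain $K[X]$ and have residue field $K$. They prove that an infinite perfect field is large if and only if
\begin{equation}\label{eq:cu}
  J(Z_K(I))=K[X]\cap\sqrt{I\,A_n(K)}\qquad\text{for all $n$ and $I$.}
\end{equation}
The ring $A_n(K)$ is defined by places, so \eqref{eq:cu} does not by itself produce an identity between polynomials. Explicit descriptions of $A_n(K)$ have been found for particular fields, such as $\QQ_p$ \cite{jr} and $\laur{\CC}$ \cite{cu2}.

\subsection*{Main results}

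We first compute $T(I)$ over an arbitrary field. Call an extension $F/K$ \emph{conservative} if every anisotropic form over $K$ remains anisotropic over $F$.

\begin{theoremA}\label{thmA}
For every field $K$, the set $T(I)$ is the intersection of the prime ideals $\pp\supseteq I$ whose residue field $\kappa(\pp)$ is conservative over $K$. If $K$ is perfect, then $T(I)$ consists of the polynomials in $K[X]$ that vanish on all zeros of $I$ with coordinates in the Hahn series field $\hahn{K}$.
\end{theoremA}

In particular $T(I)$ is an ideal and $T(T(I))=T(I)$, so nothing is gained by iterating \eqref{eq:T}. One could try to gain something by giving up homogeneity. Say that $I$ is \emph{stable} if
\[
  \psi(h_0,\dots,h_m)\in I\ \Longrightarrow\ h_0\in I
\]
for all $h_i\in K[X]$ and every polynomial $\psi\in K[Y_0,\dots,Y_m]$ with $Z_K(\psi)\subseteq\{0\}$. Say that $I$ is \emph{closed} if $I=J(Z_K(I))$. Closed ideals are stable. Any Nullstellensatz built from witnesses with only the trivial zero, however often they are applied, implies the converse.

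\begin{theoremA}\label{thmB}
For every field $K$ the following are equivalent:
\begin{enumerate}
\item[(i)] $K$ is large;
\item[(ii)] $J(Z_K(I))=T(I)$ for every ideal $I\subseteq K[X_1,X_2]$;
\item[(iii)] $K$ is infinite and every stable ideal of $K[X_1,X_2,X_3]$ is closed.
\end{enumerate}
They imply $J(Z_K(I))=T(I)$ for all ideals in at most four variables. If $K$ is perfect, or has only finitely many Artin--Schreier extensions, they are also equivalent to
\begin{enumerate}
\item[(iv)] $J(Z_K(I))=T(I)$ for every $n$ and every ideal $I\subseteq K[X_1,\dots,X_n]$.
\end{enumerate}
\end{theoremA}

Statement (iv) implies \eqref{eq:cu} in one line (Corollary \ref{cor:cu}). Thus Theorem \ref{thmB} sharpens the characterization in \cite{cu} and carries it over to a class of imperfect fields. This class contains all fields with small absolute Galois group and all NTP$_2$ fields \cite{cks}. The new ingredient in the imperfect case is a descent statement, Proposition \ref{prop:descent}: over such a large field, a smooth variety with a purely inseparable point has a rational point.

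The size of a certificate can be bounded without reference to the field.

\begin{theoremA}\label{thmC}
There is a computable function $B(n,D)$ with the following property. Let $K$ be a perfect large field, and let $g,f_1,\dots,f_r\in K[X]$ have degree at most $D$, with $g$ vanishing on the common zeros of the $f_j$ in $K^n$. Then there is an identity
\[
  \phi(g^N,h_1,\dots,h_m)=c_1f_1+\dots+c_rf_r
\]
in which $\phi$ is an anisotropic form in at most $2n$ variables, and $N$ and the degrees of $\phi$, the $h_i$ and the $c_j$ are at most $B(n,D)$.
\end{theoremA}

Finally, anisotropic forms provide a substitute for the Kochen operator over every perfect large field.

\begin{theoremA}\label{thmD}
Let $K$ be perfect, large and not algebraically closed. Then $A_n(K)$ is the set of rational functions
\[
  c\cdot\frac{\psi(h_0,\dots,h_m)}{\phi(h_0,\dots,h_m)},
\]
where $c,h_0,\dots,h_m\in K[X]$, the $h_i$ are not all zero, and $\phi,\psi$ are forms over $K$ of the same degree with $\phi$ anisotropic.
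\end{theoremA}

It is asked in \cite[\S4]{cu} whether the real Nullstellensatz can be deduced simply from \eqref{eq:cu}. Theorem \ref{thmD} gives such a deduction over $\RR$; see Section \ref{subsec:real}.

We do not prove (iv) for all imperfect large fields; for instance $\laur{\FF_q}$ is covered only for $n\leq4$. For all large fields, (iv) would imply the hypothesis (R4) of \cite{adf}, that a large field is existentially closed in every extension with a rational place. Conversely, (iv) holds for all large fields if function fields have regular proper models (Proposition \ref{prop:ec}). The report \cite{ps} mentions a recent anonymous formal proof of resolution in all characteristics. Nothing below relies on it.

\subsection*{Relation to previous work}

Laksov's Nullstellensatz \cite{laksov} holds over all fields, but its witnesses are forms whose zeros are only required to lie in a hyperplane. Laksov and Westin \cite{lw} conjectured four strengthenings of it, and Ludhani \cite{ludhani} refuted three of them. Theorem \ref{thmB}(iii) rules out, over every infinite non-large field, any strengthening whose witnesses have only the trivial zero.

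Nullstellens\"atze in terms of forms without nontrivial zeros were studied by McKenna \cite{mckenna} for fields satisfying a maximality condition. Section \ref{sec:radical} belongs to that tradition and follows the pattern of the Artin--Schreier theory of real ideals; we claim no novelty for its general shape. The use of polynomials without roots to generate holomorphy rings goes back to Roquette \cite{roquette}. See Olberding \cite{olberding} for a projective treatment, and Becker, Kuhlmann and Kuhlmann \cite{bkk} for Nullstellens\"atze in holomorphy rings of function fields. The limit-and-coarsening argument in Section \ref{sec:holomorphy} is adapted from \cite{cu}.

For perfect fields our main input is Kuhlmann's theory of tame fields \cite{k04,k16}. For imperfect large fields, Knaf and Kuhlmann \cite{kk} proved (R4) for function fields after a finite purely inseparable extension of the constants. Proposition \ref{prop:descent} removes this extension when there are finitely many Artin--Schreier extensions. Its pigeonhole step is modelled on the proof that valued fields with finitely many Artin--Schreier extensions are dense in their perfect hulls \cite{k22}.

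\subsection*{Organization and conventions}

Section \ref{sec:setup} collects the tools. Theorems \ref{thmA}, \ref{thmB}, \ref{thmC} and \ref{thmD} are proved in Sections \ref{sec:radical}, \ref{sec:large}, \ref{sec:size} and \ref{sec:holomorphy} respectively.

Anisotropic forms have positive degree. Valuations on extensions of $K$ are trivial on $K$, and may be trivial altogether. The residue field of $(F,v)$ is $Fv$. A \emph{model} of a finitely generated extension $F/K$ is an integral separated $K$-scheme of finite type with function field $F$. In characteristic $p$ we write $\wp(y)=y^p-y$, so that $K$ has finitely many Artin--Schreier extensions exactly when $K/\wp(K)$ is finite.

\section{Setup and preliminaries}\label{sec:setup}

\subsection{Anisotropic forms}

Over an algebraically closed field the only anisotropic forms are the $cY_0^d$ in one variable, and $T(I)=\sqrt I$. Over other fields they are plentiful, by the following standard lemma.

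\begin{lemma}\label{lem:forms}
Suppose that $K$ is not algebraically closed.
\begin{enumerate}
\item There are anisotropic forms in any number of variables.
\item A homogeneous ideal of $K[Y_0,\dots,Y_m]$ with no zero in $K^{m+1}\setminus\{0\}$ contains an anisotropic form.
\item Every ideal of a polynomial ring over $K$ contains a polynomial with the same $K$-rational zeros as the ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
Homogenizing a nonconstant polynomial without roots gives an anisotropic binary form $\phi_2$. Put $\phi_1=Y_1$ and $\phi_{r+1}=\phi_2(\phi_r,Y_{r+1}^{\deg\phi_r})$ for $r\geq2$. This proves (1). For (3), take $\phi_r(f_1,\dots,f_r)$, where the $f_j$ generate the ideal. For (2), choose forms $f_1,\dots,f_r$ of positive degree in the ideal with no common nontrivial zero, replace them by powers of equal degree, and take $\phi_r(f_1,\dots,f_r)$.
\end{proof}

\subsection{Conservative extensions and valuations}

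Let $v$ be a valuation on $F$ such that $Fv$ is conservative over $K$. For an anisotropic form $\phi$ of degree $d$ and $h_i\in F$ we have
\begin{equation}\label{eq:value}
  v\bigl(\phi(h_0,\dots,h_m)\bigr)=d\cdot\min_i v(h_i).
\end{equation}
To see this, divide by an $h_i$ of least value and pass to residues. In particular $F$ is conservative.

\begin{definition}
A valuation $v$ on $F$ is \emph{quasi-rational} if $K$ is existentially closed in $Fv$, or equivalently, if $Fv$ embeds over $K$ in an ultrapower of $K$.
\end{definition}

The residue field of a quasi-rational valuation is conservative. Valuations with residue field $K$ are quasi-rational, so $K(X)$ and $\hahn{K}$ are conservative.

\begin{lemma}\label{lem:limit}
Let $F/K$ be finitely generated.
\begin{enumerate}
\item If every projective model of $F$ has a $K$-point, then $F$ has a quasi-rational valuation.
\item Let $z\in F$. If every projective model on which $z$ defines a morphism to $\PP^1$ has a $K$-point where $z=\infty$, then $F$ has a quasi-rational valuation $v$ with $v(z)<0$.
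\end{enumerate}
\end{lemma}

\begin{proof}
The models in question form a directed set under domination. On each such model $Y$ choose a point $y_Y$ as in the hypothesis. Fix an ultrafilter $\UU$ containing, for each $Y'$, the set of models dominating $Y'$. Put
\[
  \OO=\{u\in F:\ u\in\OO_{Y,y_Y}\text{ for $\UU$-almost all }Y\}.
\]
Every $u\in F^\times$ defines a morphism to $\PP^1$ on almost all models, so $u$ or $u^{-1}$ lies in $\OO$. Thus $\OO$ is a valuation ring. The map $u\mapsto(u(y_Y))_Y$ is a $K$-algebra homomorphism from $\OO$ to the ultrapower $K^{\UU}$, and every element outside its kernel is a unit. Hence the residue field of $\OO$ embeds in $K^\UU$. In case (2), $z^{-1}$ lies in the kernel.
\end{proof}

\begin{corollary}\label{cor:conservative}
A finitely generated extension $F/K$ is conservative if and only if it has a quasi-rational valuation.
\end{corollary}

\begin{proof}
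One direction is \eqref{eq:value}. If $F$ has no quasi-rational valuation, some projective model $Y\subseteq\PP^m$ has no $K$-point. Then $K$ is not algebraically closed, and by Lemma \ref{lem:forms}(2) an anisotropic form vanishes on $Y$. The generic point of $Y$ is a nontrivial zero of this form over $F$.
\end{proof}

\subsection{Large fields and tame fields}

We use the following properties of large fields \cite{pop96,pop14}. They are infinite and form a recursively axiomatizable class. An algebraic extension of a large field is large. A large field $K$ is existentially closed in $\laur{K}$, and an integral $K$-variety with a smooth $K$-point has a dense set of $K$-points.

A maximal valued field with perfect residue field and divisible value group is tame, and in particular perfect \cite{k16}. We need two theorems of Kuhlmann.

\begin{fact}\label{fact:k}
Let $k$ be a perfect field.
\begin{enumerate}
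\item \textup{(\cite[Thm.~17]{k04})} If $k$ is large, it is existentially closed in every extension admitting a $k$-rational place, in particular in $\hahn{k}$.
\item \textup{(\cite[Thm.~7.1]{k16})} Let $(L,v)$ be a tame valued field containing $k$, with $v$ trivial on $k$. Suppose that the value group is divisible and nontrivial, and that $Lv$ is an elementary extension of $k$. Then $L$ and $\hahn{k}$ are elementarily equivalent over $k$ as valued fields.
\end{enumerate}
\end{fact}

Part (2) is relative subcompleteness of tame fields over the trivially valued subfield $k$.

\begin{proposition}\label{prop:transfer}
Let $k$ be the perfect hull of $K$ and let $v$ be a quasi-rational valuation on an extension $F/K$. Every existential sentence in the language of valued fields, with parameters in $K$, that holds in $(F,v)$ holds in $\hahn{k}$.
\end{proposition}

\begin{proof}
Embed $Fv$ over $K$ in an ultrapower $K^\UU\subseteq k^\UU$. Extend $(F,v)$ to a valued field with residue field $k^\UU$ and nontrivial divisible value group, and let $L$ be a maximal immediate extension of that field. Then $L$ is tame and perfect, so it contains $k$, and the valuation is trivial on $k$. The sentence holds in $L$, and Fact \ref{fact:k}(2) applies.
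\end{proof}

\section{The anisotropic radical over an arbitrary field}\label{sec:radical}

\begin{definition}
A commutative $K$-algebra $R$ is \emph{obstructed} if $\phi(1,a_1,\dots,a_m)=0$ for some anisotropic form $\phi$ and some $a_i\in R$.
\end{definition}

The zero ring is obstructed, and so is every algebra over an obstructed ring. Localizations are handled by clearing denominators.

\begin{lemma}\label{lem:localize}
For $f\in R$, the ring $R_f$ is obstructed if and only if $\phi(f^N,a_1,\dots,a_m)=0$ in $R$ for some anisotropic $\phi$, some $N\geq1$ and some $a_i\in R$. In particular, $g\in T(I)$ if and only if $(K[X]/I)_g$ is obstructed.
\end{lemma}

\begin{proof}
If $\phi(1,a/f^N)=0$ in $R_f$, then $f^s\phi(f^N,a)=0$ in $R$ for some $s$, and hence $\phi(f^{N+s},f^sa)=0$. The converse is clear.
\end{proof}

The next lemma merges two certificates into one. For sums of squares this is done by multiplying out. In general one passes through a Veronese embedding.

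\begin{lemma}\label{lem:glue}
If $R/fR$ and $R_f$ are obstructed, then so is $R$.
\end{lemma}

\begin{proof}
If $K$ is algebraically closed, only the zero ring is obstructed and the claim is clear. Assume that it is not. By hypothesis and Lemma \ref{lem:localize}, there are anisotropic forms $\phi,\phi'$, tuples $a,b$ in $R$ and $c\in R$ with
\[
  \phi(1,a)=fc,\qquad \phi'(f^N,b)=0 .
\]
Put $\chi=\phi^N$. Multiplying the second equation by $c^{N\deg\phi'}$ gives
\[
  \phi'\bigl(\chi(1,a),\,c^Nb\bigr)=0 .
\]
Let $\nu(Y)$ be the tuple of all monomials of degree $\deg\chi$, beginning with the power of $Y_0$, and write $\chi=\ell\circ\nu$ with $\ell$ linear. In new tuples of variables $U,W$, let $\mathfrak a$ be the homogeneous ideal generated by $\phi'(\ell(U),W)$ and the equations in $U$ of the Veronese variety. The tuple $(\nu(1,a),c^Nb)$ is a zero of $\mathfrak a$ in $R$, and its first entry is $1$.

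Let $(u,w)$ be a $K$-rational zero of $\mathfrak a$. Since $\phi'$ is anisotropic, $\ell(u)=0$ and $w=0$. If $u\neq0$, then $u=\lambda\nu(y)$ with $\lambda\in K^\times$ and $y$ a nonzero vector over $K$, so $\ell(u)=\lambda\chi(y)\neq0$. Hence $u=0$ as well. By Lemma \ref{lem:forms}(2), $\mathfrak a$ contains an anisotropic form, which shows that $R$ is obstructed.
\end{proof}

\begin{proposition}\label{prop:abstract}
A $K$-algebra $R$ is unobstructed if and only if it has a prime ideal with conservative residue field.
\end{proposition}

\begin{proof}
An obstructed ring has no homomorphism to a conservative field. Conversely, let $R$ be unobstructed. An obstruction is a single equation, so by Zorn's lemma there is an ideal maximal among those with unobstructed quotient. Dividing by it, we may assume that $R/fR$ is obstructed for every $f\neq0$. By Lemma \ref{lem:glue}, $R_f$ is then unobstructed for every $f\neq0$.

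If $ff'=0$ with $f,f'\neq0$, then $R_f$ is an algebra over $R/f'R$ and is therefore obstructed. So $R$ is a domain. If an anisotropic form had a nontrivial zero $(h_0,\dots,h_m)$ in $R$, say with $h_0\neq0$, then $R_{h_0}$ would be obstructed. So the fraction field of $R$ is conservative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The first assertion follows from Lemma \ref{lem:localize} and Proposition \ref{prop:abstract}, applied to $(K[X]/I)_g$.

Let $K$ be perfect. Elements of $T(I)$ vanish on the zeros of $I$ over $\hahn{K}$, because this field is conservative. If $g\notin T(I)$, choose a prime $\pp\supseteq I$ with $g\notin\pp$ and $\kappa(\pp)$ conservative. By Corollary \ref{cor:conservative}, $\kappa(\pp)$ has a quasi-rational valuation. The system ``$I=0$, $g\neq0$'' has a solution in $\kappa(\pp)$, hence in $\hahn{K}$ by Proposition \ref{prop:transfer}.
\end{proof}

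\begin{remark}
The exponent $N$ in \eqref{eq:T} is needed over every field that is not algebraically closed. Take an anisotropic binary form $\phi_2$, an algebraic element $\alpha$ with $\phi_2(1,\alpha)=0$, and $I=(\phi_2(X_1^2,X_2))$. Then $X_1\in T(I)$. Suppose that $\phi(X_1,h)\in I$ with $\phi$ anisotropic, and substitute $(X_1,X_2)=(t,\alpha t^2)$. Setting $t=0$ gives $h(0)=0$. Dividing by $t^{\deg\phi}$ and setting $t=0$ again gives $\phi(1,\partial_{X_1}h(0))=0$, which is impossible.
\end{remark}

\section{A characterization of large fields}\label{sec:large}

\subsection{Failure over non-large fields}

If $K$ is not large, there is a regular integral projective curve $C$ over $K$ with a smooth $K$-point $P$ and with $C(K)$ finite. Its function field is separable over $K$ and has a valuation with residue field $K$.

\begin{proposition}\label{prop:plane}
If $K$ is not large, there is a prime $\pp\subseteq K[X_1,X_2]$ with $T(\pp)=\pp\neq J(Z_K(\pp))$.
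\end{proposition}

\begin{proof}
Let $\pp$ be the ideal of an affine plane model of $K(C)$. Then $Z_K(\pp)$ is finite, so $\pp$ is not closed. The field $\kappa(\pp)=K(C)$ is conservative, so $T(\pp)=\pp$.
\end{proof}

Curves cannot refute the Nullstellensatz with inhomogeneous witnesses (Remark \ref{rmk:finite}). For that we use a ruled surface.

\begin{theorem}\label{thm:surface}
If $K$ is infinite and not large, there is a stable prime ideal of $K[X_1,X_2,X_3]$ that is not closed.
\end{theorem}

\begin{proof}
Let $S=C\times\PP^1$. It is a regular integral surface whose global functions are the constants, and $S(K)$ is not dense. Let $\Gamma\subseteq S$ be the graph of a nonconstant morphism $\rho\colon C\to\PP^1$. The line bundle $\OO(\Gamma)=\rho^*\OO(1)\boxtimes\OO(1)$ is ample, so $V=S\setminus\Gamma$ is affine.

\medskip\noindent\emph{Claim. If $Z_K(\psi)\subseteq\{0\}$ and $\psi(h_0,\dots,h_m)=0$ with $h_i\in\OO(V)$, then all $h_i$ are zero.}

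The $h_i$ vanish at every $K$-point of $V$. As $K$ is infinite, they vanish on the affine line $\Phi\cap V$, where $\Phi=\{P\}\times\PP^1$. The curves $\Phi$ and $\Gamma$ cross transversally at the smooth $K$-point $Q=(P,\rho(P))$. Let $x$ and $y$ be local equations at $Q$ for $\Phi$ and $\Gamma$ respectively. Expanding in $K[[x,y]][y^{-1}]$, we get
\[
  h_i=\sum_{a,b}c_{i,a,b}\,x^ay^b,\qquad\text{with $a\geq1$ and $b$ bounded below.}
\]
Suppose that some $h_i$ is nonzero. It is nonconstant, since it vanishes on $\Phi\cap V$. So it has a pole along the irreducible divisor $\Gamma$, and its expansion contains a monomial with $b<0$. Let $r/s$, with $r,s$ positive integers, be the least value of $a/|b|$ over the monomials with $b<0$ that occur in some $h_i$. The minimum exists because only finitely many negative $b$ occur.

Substitute $x=t^s$ and $y=\gamma t^r$ with $\gamma\in K^\times$. Every monomial that occurs satisfies $sa+rb\geq0$. So each $h_i$ becomes an element of $K[[t]]$, with constant term
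\[
  \sum_{sa+rb=0}c_{i,a,b}\,\gamma^b .
\]
Distinct monomials in this sum have distinct $b$, so for some $i$ it is a nonzero Laurent polynomial in $\gamma$. Choose $\gamma$ outside its roots. Setting $t=0$ now gives a nonzero $K$-rational zero of $\psi$. This contradiction proves the claim.

\medskip
Choose $x_1,x_2\in\OO(V)$ forming a separating transcendence basis of $K(V)$. Since $K$ is infinite, some $K$-linear combination $x_3$ of generators of $\OO(V)$ is a primitive element of $K(V)$ over $K(x_1,x_2)$. Let $\pp$ be the kernel of the map $K[X_1,X_2,X_3]\to\OO(V)$, $X_i\mapsto x_i$. By the claim, $\pp$ is stable. The surface defined by $\pp$ is birational to $S$, so its $K$-points are not dense, and $\pp$ is not closed.
\end{proof}

For $K=\QQ$ one may take for $C$ the curve $Y^2=X^3-X$ used in \cite{cu}.

\begin{remark}\label{rmk:finite}
Over any field, a stable ideal $I$ with finitely many zeros is closed. In particular finite fields must be excluded in Theorem \ref{thmB}(iii). For algebraically closed fields this is Hilbert's theorem, so assume that $K$ is not algebraically closed.

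If $Z_K(I)=\emptyset$, then $I$ contains a polynomial $f$ without zeros, by Lemma \ref{lem:forms}(3). Stability gives $X_i\in I$ for all $i$, hence $0\neq f(0)\in I$.

Otherwise let $\mathfrak j$ be the image of $J(Z_K(I))$ in $R=K[X]/I$. It has finite codimension, so by the Artin--Tate lemma the algebra $R'=K+\mathfrak j$ is generated by finitely many $h_i\in\mathfrak j$. We have $R'_{h_i}=R_{h_i}$, and this ring has no $K$-point. So the ideal of relations among the $h_i$ has only the trivial zero. By Lemma \ref{lem:forms}(3) and stability, all $h_i$ are zero, so $\mathfrak j=0$.
\end{remark}

\subsection{Descent of purely inseparable points}

The idea is to deform the inseparable equation $Y^p=b$ to a separable equation $Y^p-\pi Y=b$. The parameter $\pi$ must be small enough for Hensel's lemma to apply, and at the same time the new equation must have a root.

\begin{proposition}\label{prop:descent}
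Let $K$ be a large field of characteristic $p$ with $K/\wp(K)$ finite, and let $V$ be a smooth affine $K$-scheme. If $V$ has a point over a purely inseparable extension of $K$, then $V(K)\neq\emptyset$.
\end{proposition}

\begin{proof}
The point is defined over a finite purely inseparable extension. Every intermediate field is large and has the same absolute Galois group as $K$, so it satisfies the same hypotheses. By induction on the degree, we may assume that the point is defined over $K(b^{1/p})$, with $b\in K\setminus K^p$.

As $K$ is existentially closed in $\laur{K}$, there is an elementary extension $K^*$ of $K$ containing $\laur{K}$ over $K$. The group $K^*/\wp(K^*)$ is finite. Hence the additive map
\[
  t^{-1}K[t^{-1}]\longrightarrow K^*/\wp(K^*),\qquad \tau\longmapsto b\tau^p,
\]
has a nonzero element $\tau$ in its kernel. Choose $y\in K^*$ with $y^p-y=b\tau^p$, and put
\[
  \pi=\tau^{1-p}\in tK[[t]],\qquad \beta=y/\tau\in K^* .
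\]
Then $\beta^p-\pi\beta=b$. The ring
\[
  R=K[[t]][Y]/(Y^p-\pi Y-b)
\]
is $t$-adically complete, and $R/tR=K(b^{1/p})$. By smoothness, the given point lifts to a point of $V(R)$. The $K$-algebra homomorphism $R\to K^*$ that extends the inclusion of $K[[t]]$ and sends $Y$ to $\beta$ maps it to a point of $V(K^*)$. Therefore $V(K)\neq\emptyset$.
\end{proof}

\subsection{Largeness implies the Nullstellensatz}

\begin{proposition}\label{prop:ec}
Let $K$ be large and $F/K$ conservative. Then $K$ is existentially closed in $F$ in each of the following cases:
\begin{enumerate}
\item[(a)] $K$ is perfect;
\item[(b)] $K$ has characteristic $p$ and $K/\wp(K)$ is finite;
\item[(c)] $F/K$ is finitely generated and has a regular proper model.
\end{enumerate}
\end{proposition}

\begin{proof}
In cases (a) and (b) we may replace $F$ by a finitely generated subextension. It then suffices to show that every affine model $V$ of $F$ has a $K$-point. By Corollary \ref{cor:conservative}, $F$ has a quasi-rational valuation $v$.

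The extension $F/K$ is separable. Indeed, in characteristic $p$, if $b_1,\dots,b_r\in K$ are linearly independent over $K^p$, then $\sum b_iY_i^p$ is anisotropic, so the $b_i$ stay independent over $F^p$. Shrinking $V$, we may thus assume that it is smooth.

Let $k$ be the perfect hull of $K$, which is large. Since $V(F)\neq\emptyset$, Proposition \ref{prop:transfer} gives a point of $V$ over $\hahn{k}$, and Fact \ref{fact:k}(1) gives a point over $k$. This settles (a). Case (b) follows from Proposition \ref{prop:descent}.

In case (c), let $Y$ be a regular proper model. By properness $Y(Fv)\neq\emptyset$, so $Y(K)\neq\emptyset$. A regular point with residue field $K$ is smooth. Hence $Y(K)$ is dense, and $V(K)\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $K$ be large and $g\notin T(I)$. By Theorem \ref{thmA} there is a prime $\pp\supseteq I$ with $g\notin\pp$ and $\kappa(\pp)$ conservative. If $K$ is existentially closed in $\kappa(\pp)$, then $I$ has a zero in $K^n$ at which $g$ does not vanish, so $g\notin J(Z_K(I))$.

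Proposition \ref{prop:ec} provides existential closedness under either hypothesis preceding (iv). It also does so, for every large $K$, when $n\leq4$. In that case either $\pp=0$ and $\PP^n$ is a regular proper model, or $\kappa(\pp)$ has transcendence degree at most $3$ and a regular proper model exists by Cossart and Piltant \cite{cp}. Thus (i) implies (ii), the statement on four variables, and (iv) under its hypotheses.

A stable ideal satisfies $T(I)=I$, because $\phi(Y_0^N,Y_1,\dots,Y_m)$ has only the trivial zero. So (i) implies (iii). Conversely, (ii)$\Rightarrow$(i) is Proposition \ref{prop:plane}, (iii)$\Rightarrow$(i) is Theorem \ref{thm:surface}, and (iv)$\Rightarrow$(ii) is trivial.
\end{proof}

\begin{corollary}\label{cor:cu}
Let $K$ be a large field that is perfect or has finitely many Artin--Schreier extensions. Then \eqref{eq:cu} holds, and $K$ is existentially closed in every extension admitting a $K$-rational place.
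\end{corollary}

\begin{proof}
Let $0\neq g\in J(Z_K(I))$, and choose a certificate $\sigma=\phi(g^N,h)\in I$ with $d=\deg\phi$. By \eqref{eq:value}, $\sigma\neq0$ and $g^{Nd}/\sigma\in A_n(K)$. Hence $g^{Nd}\in I\,A_n(K)$. The reverse inclusion in \eqref{eq:cu} follows by applying a $K$-rational place centred at a given zero of $I$. The last assertion follows from \eqref{eq:value} and Proposition \ref{prop:ec}.
\end{proof}

\section{The size of certificates}\label{sec:size}

The number of variables is controlled by a projection argument, which does not need largeness.

\begin{proposition}\label{prop:variables}
Let $K$ be infinite and perfect. Every $g\in T(I)$ has a certificate \eqref{eq:T} in which $\phi$ has at most $2n$ variables.
\end{proposition}

\begin{proof}
Put $R=(K[X]/I)_g$. If $R=0$, take $\phi=Y_0$. Otherwise $K$ is not algebraically closed. Moreover $I\neq0$, since $K(X)$ is conservative, so $\dim R\leq n-1$.

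Choose $a\in R^m$ with $\phi(1,a)=0$ for some anisotropic $\phi$. Let $\Sigma\subseteq\bar K^{m+1}$ be the zero set of the forms over $K$ that vanish at $(1,a)$. It is the cone over the closure of the image of $\operatorname{Spec}R$ in $\PP^m$, and it has no nonzero $K$-point. Its components have dimension at most $n$, and none lies in $\{Y_0=0\}$. So the pairs $(y,y')\in\Sigma\times\Sigma$ with $y_0=y_0'$ form a set of dimension at most $2n-1$. The closure $\Delta$ of the set of their differences $y-y'$ is therefore a cone of dimension at most $2n-1$.

Since $K$ is infinite, there are linear forms $\ell_1,\dots,\ell_{2n-1}$ over $K$ with no common zero on $\Delta\setminus\{0\}$. The linear map $\ell=(Y_0,\ell_1,\dots,\ell_{2n-1})$ is then injective on $\Sigma$. In particular it has no nontrivial zero on the cone $\Sigma$, so $\ell(\Sigma)$ is closed. Thus $\ell(\Sigma)$ is the zero set of the forms that vanish at the tuple $\ell(1,a)\in R^{2n}$, whose first entry is $1$.

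A $K$-point of $\ell(\Sigma)$ has a unique preimage in $\Sigma$. This preimage is fixed by the Galois group, so it is $K$-rational because $K$ is perfect, and so it is zero. By Lemma \ref{lem:forms}(2), an anisotropic form in $2n$ variables vanishes at $\ell(1,a)$. Now clear denominators as in Lemma \ref{lem:localize}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Fix $n$ and $D$. Discarding linearly dependent $f_j$ and padding with zeros, we may assume that $r=\binom{n+D}{n}$. For each $B$, the assertion of the theorem with bound $B$ is a first-order sentence $\theta_B$ in the language of rings, since anisotropy of a form of given size is a first-order condition on its coefficients.

Perfect large fields form a recursively axiomatizable class. Suppose that no $\theta_B$ follows from its axioms. Apply the compactness theorem, with constants for the coefficients of $g$ and the $f_j$. We obtain a perfect large field and polynomials $g,f_j$ such that $g$ vanishes on the common zeros of the $f_j$, but there is no certificate of any degree in at most $2n$ variables. This contradicts Theorem \ref{thmB} and Proposition \ref{prop:variables}. So some $\theta_B$ is provable, and we can find one by enumerating proofs.
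\end{proof}

\section{The rational holomorphy ring}\label{sec:holomorphy}

\subsection{An explicit presentation}

\begin{proof}[Proof of Theorem \ref{thmD}]
By \eqref{eq:value}, the displayed fractions are defined and have nonnegative value at every valuation occurring in the definition of $A_n(K)$. Conversely, let $z=f/g\in A_n(K)$ be nonzero, with $f,g\in K[X]$.

\medskip\noindent\emph{Step 1: $w(z)\geq0$ for every quasi-rational valuation $w$ of $K(X)$ with $w(X_i)\geq0$ for all $i$.}

Suppose not, and put $K_1=\hahn{K}$, with its valuation $v_t$. By Proposition \ref{prop:transfer} there is $a\in K_1^n$ with
\[
  v_t(a_i)\geq0\ \text{ for all }i,\qquad f(a)g(a)\neq0,\qquad v_t\bigl(f(a)/g(a)\bigr)<0 .
\]
Evaluating the variables one after another at $a$ defines a $K_1$-rational place of $K_1(X)$, which sends $z$ to $f(a)/g(a)$. Compose it with the residue place of $K_1$ and restrict to $K(X)$. The resulting place has residue field $K$, is finite on $K[X]$ and is infinite at $z$. This contradicts $z\in A_n(K)$.

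\medskip\noindent\emph{Step 2: control at infinity.}
Fix an anisotropic form $\phi_0$ in $n+1$ variables and put $\omega=\phi_0(1,X)$. For every valuation $v$ with conservative residue field, \eqref{eq:value} gives
\begin{equation}\label{eq:omega}
  v(\omega)\leq\min\{0,v(X_1),\dots,v(X_n)\}.
\end{equation}
We claim that there is an $r$ such that $v(z)\geq r\,v(\omega)$ for all quasi-rational valuations $v$ of $K(X)$.

Otherwise choose, for each $r$, a quasi-rational $v_r$ with $v_r(z)<r\,v_r(\omega)$. Fix a non-principal ultrafilter on the indices. Let $v$ be the valuation whose ring consists of the elements with $v_r\geq0$ for almost all $r$. Its residue field embeds in the ultraproduct of the residue fields of the $v_r$, and so it is conservative. Since $v_r(\omega)\leq0$, we have $v(z)<s\,v(\omega)$ for every integer $s\geq0$.

Let $w$ be the coarsening of $v$ by the convex subgroup generated by $v(\omega)$. Then $w(z)<0$, and $w(X_i)\geq0$ by \eqref{eq:omega}. The residue field of $w$ carries a valuation with the same residue field as $v$, so it is conservative. By Proposition \ref{prop:ec}(a), $w$ is quasi-rational. This contradicts Step 1.

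\medskip\noindent\emph{Step 3: the fraction.}
By Step 2, $u=z/\omega^r$ has nonnegative value at all quasi-rational valuations. By Lemma \ref{lem:limit}(2) there is a projective model $Y\subseteq\PP^m$ of $K(X)$ on which $u$ is a morphism to $\PP^1$, and whose scheme-theoretic fibre $Y_\infty=u^{-1}(\infty)$ has no $K$-point. By Lemma \ref{lem:forms}(2), the homogeneous ideal of $Y_\infty$ contains an anisotropic form $\phi$, of degree $d$ say.

The function $u$ is regular away from $Y_\infty$, and near $Y_\infty$ the ideal of $Y_\infty$ is generated by $u^{-1}$. Hence $u\phi^s$ is a global section of $\OO_Y(sd)$ for every $s\geq1$. For large $s$, Serre's vanishing theorem shows that this section is the restriction of a form $\psi$ of degree $sd$. Let $(h_0:\dots:h_m)$ be the generic point of $Y$, scaled so that $h_i\in K[X]$. Then
\[
  z=\omega^r\cdot\frac{\psi(h_0,\dots,h_m)}{\phi^s(h_0,\dots,h_m)}. \qedhere
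\]
\end{proof}

\subsection{The real Nullstellensatz}\label{subsec:real}

An anisotropic real form in at least two variables is definite, say positive, and has even degree. By Reznick's explicit theorem \cite{reznick}, a positive definite form becomes a sum of squares after multiplication by a power of $q=\sum_iY_i^2$. Apply this to $\phi-\varepsilon q^{\deg\phi/2}$ for small $\varepsilon>0$. We obtain
\begin{equation}\label{eq:reznick}
  q^r\phi=\varepsilon\,q^{\,r+\deg\phi/2}+(\text{a sum of squares}).
\end{equation}
Substituting $(g^N,h_1,\dots,h_m)$ in \eqref{eq:reznick} turns a certificate from Theorem \ref{thmB} into one of the classical shape $g^{2M}+\sigma\in I$, with $\sigma$ a sum of squares.

One can also start from \eqref{eq:cu}, as asked in \cite{cu}. By \eqref{eq:reznick}, every formally real extension of $\RR$ is conservative. Let $g^s\in I\,A_n(\RR)$, and let $\pp\supseteq I$ be a prime with formally real residue field. The regular local ring $\RR[X]_\pp$ is dominated by a valuation ring of $\RR(X)$ with residue field $\kappa(\pp)$. By Theorem \ref{thmD} and \eqref{eq:value}, this valuation ring contains $A_n(\RR)$. Hence $g\in\pp$. The intersection of all such primes is the real radical of $I$, by a purely formal argument \cite[\S4.1]{bcr}.

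Both deductions use the Ax--Kochen--Ershov principle, through Fact \ref{fact:k}. Neither uses Tarski's theorem or the Artin--Lang homomorphism theorem.

\end{document}
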